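\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sec}{\mathop{{\rm{\mathbb S}ec}}\nolimits}
\newcommand{\Span}[1]{\langle#1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Alt}{Alt}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{notaz}[thm]{Notation}
\newtheorem{es}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Non defectivity, identifiability, and joins}
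\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible projective variety whose $(h+1)$-secant map is generically finite. We prove that, for $h>\dim X$, the variety $X$ is $h$-identifiable if and only if it is not a join. This roughly halves the bound of Casarotti and Mella, and it requires nothing on the singularities or on the Gauss map. We also show that the bound on $h$ cannot simply be dropped. Contrary to a theorem of Massarenti and Mella, there are varieties with non degenerate Gauss map and generically finite $3$-secant map that are not $2$-identifiable.
\end{abstract}

\maketitle

\section*{Introduction}
A variety $X\subset\p^N$ of dimension $n$ is $h$-identifiable when a general linear combination of $h$ of its points determines those points. For varieties of tensors this is the uniqueness of the rank decomposition. Dimensions of secant varieties are much better understood than identifiability, so one would like to deduce the second from the first. In terms of the secant maps $\pi^X_k$, the question is whether $\pi^X_h$ is birational as soon as $\pi^X_{h+1}$ is generically finite.

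The usual tool is the tangential contact locus, \cite{CC10} \cite{CO}: if it is finite, that is if $X$ is not $h$-tangentially weakly defective ($h$-twd), then $X$ is $h$-identifiable. Ballico, Bernardi and Chiantini \cite{BBC} obtained identifiability in this way for varieties not covered by lines, assuming that $\pi^X_{h+n-1}$ is generically finite and not dominant. Casarotti and Mella \cite{CM} need only $\pi^X_{h+1}$. Their theorems give a positive answer when $X$ is smooth and $h\geq 2n$, and when $h>n$ and $X$ is already known not to be $(h-1)$-twd. The strongest statement in the literature is due to Massarenti and Mella, \cite[Theorem 1.5]{MM}. It asserts a positive answer for every $h$, provided that the Gauss map of $X$ is non degenerate. They also observe that $X$ is not identifiable if it is itself a secant variety, and their argument applies to any join.

In this paper we settle the question for $h>n$, with no assumption on $X$.

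\begin{theorem}
Let $X\subset\p^N$ be an irreducible variety of positive dimension, and let $h>\dim X$. Assume that $\pi^X_{h+1}$ is generically finite. Then $X$ is $h$-identifiable if and only if it is not a join.
\end{theorem}

Joins have degenerate Gauss map, so this contains both the identifiability criteria of \cite{CM}. The inequality $h>\dim X$ can be replaced by a bound on the linear spaces that cover $X$, see Corollary~\ref{cor:main}. It is natural to ask whether it can be removed altogether. The answer is negative, even for varieties with non degenerate Gauss map.

\begin{theorem}
For every $n\geq 7$ there is an irreducible and non degenerate variety $X\subset\p^{4n-5}$ of dimension $n$, with non degenerate Gauss map, such that $\pi^X_3$ is generically finite and $X$ is not $2$-identifiable.
\end{theorem}

Hence \cite[Theorem 1.5]{MM} is false as stated. The proofs in \cite{CM} and \cite{MM} rest on the assertion that, when the Gauss map is non degenerate, a reducible contact locus of positive dimension forces $\pi^X_{h+1}$ to be of fiber type. Example~\ref{es:scroll} shows that this fails even for smooth threefolds and arbitrarily large $h$. For this reason we use no result of those papers. Their conclusions on the identifiability of Segre--Veronese varieties are recovered in Theorem~\ref{thm:SV}. We do not know whether the bound $h>\dim X$ is optimal, see Remark~\ref{rmk:open}.

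Since contact loci cannot be ruled out, we work inside them. We show that their components are linear spaces, so that every decomposition of a general point of $\Sec_h(X)$ splits the Gauss fiber through that point into a direct sum. For large $h$ the focal hypersurface of the fiber forces these splittings to commute, modulo its vertex. Decompositions then become partitions of a finite set, and monodromy produces two of them with a common summand. From such a pair we reconstruct the join.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:main} contains the proof of the first theorem. The counterexamples are in Section~\ref{sec:examples}, and the last section deals with tensors.

\section{Notation}\label{sec:notation}
The ground field is $\C$. Throughout, $X\subset\p^N=\p(V)$ is an irreducible and reduced variety of dimension $n\geq1$, and $\hX\subset V$ is its affine cone. For a smooth point $x\in\hX$ we denote by $T_x\subset V$ the tangent space, of dimension $n+1$. We write $\partial_uw$ for the derivative of a $V$-valued function $w$ along a tangent vector $u$.

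\begin{dfn}
The cone $S_h$ over the $h$-secant variety $\Sec_h(X)$ is the closure of the image of the sum map $s_h:\hX^h\to V$. A \emph{decomposition} of $p\in S_h$ is an unordered $h$-tuple of points of $\hX$ with sum $p$. A \emph{summand} of $p$ is a vector that occurs in some decomposition of $p$. The variety $X$ is \emph{$h$-identifiable} if the general point of $S_h$ has exactly one decomposition.
\end{dfn}

The $h$-secant map $\pi^X_h$ is, birationally, the quotient of $s_h$ by scalars and permutations. By Terracini's Lemma it is generically finite if and only if the tangent spaces at $h$ general points of $\hX$ are linearly independent. The variety $X$ is \emph{$h$-twd} if the span of $h$ general tangent spaces is tangent to $X$ along a positive dimensional subvariety through one of the $h$ points. For $h=1$ this means that the Gauss map is degenerate.

\begin{dfn}
We say that $X$ is a \emph{join} if there are irreducible subvarieties $Y,Z\subsetneq X$, possibly equal, such that $\hX$ is the closure of $\widehat Y+\widehat Z$.
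\end{dfn}

The next lemma is the observation of \cite[Section 2]{MM} recalled in the introduction.

\begin{lem}\label{lem:join}
A join has degenerate Gauss map, and it is not $h$-identifiable for any $h\geq2$.
\end{lem}
\begin{proof}
For general $a\in\widehat Y$ and $b\in\widehat Z$, the tangent space to $\hX$ at a general point of $\Span{a,b}$ is $T_a\widehat Y+T_b\widehat Z$. This gives the first assertion. If $x_i=a_i+b_i$ are $h$ general points, we get a second decomposition of $\sum x_i$ by replacing $x_1,x_2$ with $a_1+b_2$ and $a_2+b_1$.
\end{proof}

\begin{notaz}\label{not:U}
Assume that $\pi_h^X$ is generically finite. Choose a smooth dense Zariski open subset $U\subset S_h$ over which $s_h$ is a finite \'etale cover, and such that every decomposition of every $p\in U$ consists of smooth points with independent tangent spaces. For any decomposition $\{x_1,\dots,x_h\}$ of $p\in U$ we have
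$$M:=T_pS_h=T_{x_1}\oplus\dots\oplus T_{x_h}.$$
Each summand $x$ of $p$ extends to a holomorphic germ $q\mapsto x(q)$ on $U$, algebraic and homogeneous of degree one. After shrinking $U$, two such germs that agree at a point agree identically. The differential
$$e_x:=dx:M\to M$$
is the projector onto $T_x$ defined by any decomposition containing $x$, and $e_xp=x$. When two decompositions $\{x_i\}$ and $\{y_j\}$ are given we write $e_i=e_{x_i}$ and $f_j=e_{y_j}$.

All the subspaces used below are constructed algebraically from the summands. We shrink $U$, without further notice, so that they have locally constant dimension and vary holomorphically with $p$. Since $s_h^{-1}(U)$ is irreducible, the \emph{monodromy} action of $\pi_1(U,p)$ is transitive on the ordered decompositions of $p$.
\end{notaz}

The second fundamental form of a cone $S\subset V$ at a smooth point $p$ is the symmetric bilinear map $\II_p(u,w)=\partial_uw \bmod T_pS$, where $w$ is extended to a tangent vector field. We need the linearity of the general fiber of the Gauss map, in the following form.

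\begin{thm}[{\cite[Section 2]{GH}, \cite[Chapter 2]{FP}}]\label{thm:gauss}
Let $S\subset V$ be an irreducible cone, $p\in S$ a general point, and $L=\ker\II_p$. Then $p\in L\subset S$, and for $q\in L$ near $p$ we have $T_qS=T_pS$ and $\ker\II_q=L$.
\end{thm}

\section{Relation between identifiability and joins}\label{sec:main}
In this section $h\geq2$ and $\pi^X_{h+1}$ is generically finite. We fix a general point $p\in S_h$ and let $L\subset M$ be the kernel of the second fundamental form of $S_h$ at $p$. For a summand $x$ of $p$ we set
$$K_x:=L\cap T_x.$$
If $\{x_1,\dots,x_h\}$ is a decomposition, then $\II_p(u,w)\equiv\sum_i\II_{x_i}(e_iu,e_iw)$ modulo $M$. Therefore
\begin{equation}\label{eq:K}
L=K_{x_1}\oplus\dots\oplus K_{x_h},\qquad x\in K_x=\{v\in T_x\mid \II_x(v,T_x)\subset M/T_x\}.
\end{equation}
By monodromy the integers
$$\kappa:=\dim K_x\geq 1,\qquad r:=n+1-\kappa$$
do not depend on $x$, and $\dim M/L=hr$. We have $r\geq1$, since otherwise $S_h=L$ would be linear and $S_{h+1}=S_h$.

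Our first step is to show that the spaces $K_x$ lie on $\hX$.

\begin{pro}\label{pro:linear}
For every summand $x$ of $p$ we have $K_x\subset\hX$.
\end{pro}
\begin{proof}
Fix a decomposition $\{x_1,\dots,x_h\}$ and write $T_i$, $K_i$ for $T_{x_i}$, $K_{x_i}$. Let $j\neq1$, and replace $x_j$ by a nearby general point $x_0\in\hX$. This changes $M$ and $K_1$ into spaces $M'$ and $K_1'\subset T_1$. Since $\pi^X_{h+1}$ is generically finite, $T_{x_0}\cap M=0$, and so $M\cap M'=\bigoplus_{i\neq j}T_i$. By (\ref{eq:K}) and the symmetry of $\II_{x_1}$,
$$\II_{x_1}(K_1,K_1')\subset\Big(\bigoplus_{i\neq j}T_i\Big)\Big/T_1.$$
The right hand side does not depend on $x_0$, and $K_1'$ tends to $K_1$ when $x_0$ tends to $x_j$. Hence the same inclusion holds for $\II_{x_1}(K_1,K_1)$. Intersecting over all $j\neq 1$ we get $\II_{x_1}(K_1,K_1)=0$ in $V/T_1$. This holds at every point of $U$.

Now let $q$ move in $L$ near $p$. By Theorem~\ref{thm:gauss}, $K_1(q)=L\cap T_{x_1(q)}$. If $v(q)$ is a section of this bundle and $u\in L$, then $\partial_uv\in L$, and $\partial_uv\equiv\II_{x_1(q)}(e_1u,v)=0$ modulo $T_{x_1(q)}$. Thus $\partial_uv\in K_1(q)$, so $K_1(q)$ is constant. The same is true for every $K_i(q)$. It follows that $x_i(q)$ is the component of $q$ in the fixed direct sum (\ref{eq:K}). These components fill an open subset of $K_i$, and therefore $K_i\subset\hX$.
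\end{proof}

\begin{rmk}\label{rmk:contact}
The proof shows that $M$ is tangent to $\hX$ along $K_i$. By (\ref{eq:K}) the tangential contact locus is then the union of the $h$ independent linear spaces $\p(K_i)$, and $X$ is $h$-twd exactly when $\kappa>1$. Linearity was obtained in \cite[Lemma 3.5]{BBC} under the further assumption that the contact loci for $h$ and $h+1$ points have the same dimension.
\end{rmk}

\begin{lem}\label{lem:rigid}
If $x,y$ are summands of $p$ and $K_x=K_y$, then $x=y$.
\end{lem}
\begin{proof}
Set $K=K_x$ and let $e,f:L\to K$ be the restrictions of $e_x,e_y$. Suppose that $x\neq y$, so that $e\neq f$. Consider the linear involution
$$\sigma_e(z,q)=(eq,\ q-eq+z)$$
of $K\times L$, and define $\sigma_f$ in the same way. Both preserve $w=z+q$, and the first coordinate of $\sigma_e(z,q)$ is $ew-z$. Hence $g=\sigma_f\sigma_e$ translates the first coordinate by $(f-e)w$.

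If $q'\in L\cap U$, then $eq'$ is a summand of $q'$ by Proposition~\ref{pro:linear}. Let $\xi$ be its germ. For any $z'\in K$, the formula $(z,q)\mapsto(\xi(q),q-\xi(q)+z)$ defines a continuous map from a neighborhood of $(z',q')$ in $\hX\times S_h$ to $\hX\times S_h$. It preserves the sum and sends $(z',q')$ to $\sigma_e(z',q')$. The same holds for $\sigma_f$.

The sum map $\hX\times S_h\to S_{h+1}$ is generically finite, say of degree $D$. For a general $(z,q)\in K\times L$ the points $g^i(z,q)$, $0\leq i\leq D$, are distinct, and the second coordinate stays in $U$ during all the $2D$ steps. Composing the local maps above, we get $D+1$ sum preserving maps with pairwise distinct values on a Euclidean neighborhood of $(z,q)$ in $\hX\times S_h$. Every point of this neighborhood lies in a fiber with more than $D$ points. This is impossible, because $\hX\times S_h$ is irreducible.
\end{proof}

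Next we recall the classical equation of the focal locus of a Gauss fiber, see \cite{FP}. Extend $v\in L$ to a local section $\tilde v$ of the bundle $q\mapsto\ker\II_q$ on $U$. For $u\in M$ we have $\partial_u\tilde v\in M$. Its class modulo $L$ does not depend on the extension, and by Theorem~\ref{thm:gauss} it vanishes for $u\in L$. We obtain a linear map and a polynomial
$$\rho:L\to\operatorname{End}(M/L),\quad \rho(v)u=\partial_u\tilde v,\qquad F(v):=\det\rho(v).$$
For a summand $x$, the endomorphism $\rho(x)$ is the projector induced by $e_x$. In particular $\rho(p)$ is the identity and $F(p)=1$.

\begin{lem}\label{lem:multi}
For every decomposition $\{x_1,\dots,x_h\}$ the polynomial $F$ is multihomogeneous of degree $(r,\dots,r)$ on $K_{x_1}\oplus\dots\oplus K_{x_h}$.
\end{lem}
\begin{proof}
A general $v\in K_x$ is a smooth point of $\hX$. Choose $\tilde v(q)\in K_{x(q)}\subset\hX$. Then $\partial_u\tilde v\in T_v$ for all $u$, and $T_v\cap L\supset K_x$. Hence $\rk\rho(v)\leq r$ for general, and so for all, $v\in K_x$. For $v_i\in K_{x_i}$, the polynomial $\det\sum t_i\rho(v_i)$ has therefore degree at most $r$ in each $t_i$. It is homogeneous of degree $hr$, so it is a multiple of $(t_1\cdots t_h)^r$.
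\end{proof}

The following lemma allows us to assemble a decomposition from summands of different decompositions.

\begin{lem}\label{lem:exchange}
Let $z_1,\dots,z_s$ be summands of $p$, with $s\leq h$, and let $v_i\in K_{z_i}$.
\begin{itemize}
\item[i)] If $\bigcap_i\ker\rho(v_i)$ has codimension $sr$ in $M/L$, then $K_{z_1},\dots,K_{z_s}$ are linearly independent.
\item[ii)] If $s=h$ and $F(v_1+\dots+v_h)\neq0$, then $\{z_1,\dots,z_h\}$ is a decomposition of $p$.
\end{itemize}
\end{lem}
\begin{proof}
i) By Proposition~\ref{pro:linear} the total space of the bundle $\prod_iK_{z_i(q)}$, over a neighborhood of $p$ in $U$, maps to $\hX^s$. The image of the differential at $(p,v_1,\dots,v_s)$ contains $\prod_i K_{z_i}\subset L^s$. Modulo $L^s$ it contains all the vectors $(\rho(v_1)u,\dots,\rho(v_s)u)$. The rank is thus at least $s\kappa+sr=\dim\hX^s$, and the image is Zariski dense. Hence for some $q$ there are smooth points $v_i'\in K_{z_i(q)}$ of $\hX$ with independent tangent spaces. As $K_{z_i(q)}\subset T_{v'_i}$, the spaces $K_{z_i(q)}$ are independent. The dimension of their sum is locally constant, so they are independent at $p$.

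ii) The endomorphism $\sum\rho(v_i)$ is invertible, so i) gives $L=\bigoplus K_{z_i}$. The components $z_i'\in K_{z_i}\subset\hX$ of $p$ form a decomposition. We have $K_{z_i}\subset T_{z'_i}\cap L=K_{z'_i}$, and both spaces have dimension $\kappa$. By Lemma~\ref{lem:rigid}, $z_i'=z_i$.
\end{proof}

Let $L_0=\{v\in L\mid\partial_vF\equiv0\}$ be the vertex of $F$. It is a proper subspace of $L$, and $F$ descends to $L/L_0$. By Lemma~\ref{lem:multi} it is stable under the automorphisms $\sum t_ie_i$, hence under every $e_x$.

\begin{lem}\label{lem:commute}
If $\kappa<h$, then the projectors $e_x$, for $x$ a summand of $p$, commute on $L/L_0$.
\end{lem}
\begin{proof}
Fix a decomposition $\{x_i\}$. For any summand $y$, Lemma~\ref{lem:multi} and Euler's formula give
$$rF(v)=dF_v(e_yv)=\sum_{i,k}dF_v(e_ke_ye_iv),\qquad v\in L.$$
For $i\neq k$, the multidegree of the term $(i,k)$ is obtained from $(r,\dots,r)$ by raising the $i$-th entry and lowering the $k$-th. No other term has this multidegree, so
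\begin{equation}\label{eq:offdiag}
dF_v(e_ke_ye_iv)=0\qquad\text{for } i\neq k.
\end{equation}

It is enough to prove that $e_ke_ye_iL\subset L_0$ for all decompositions, all $y$, and all $i\neq k$. Suppose this fails. By monodromy, for each $i=2,\dots,h$ there is a summand $z_i$ such that $\xi_i:=e_1e_{z_i}e_i$ does not map $L$ into $L_0$. Let $v\in L$ be general. By (\ref{eq:offdiag}) the $h-1$ vectors $\xi_iv$ lie in $K_{x_1}\cap\ker dF_v$. This space has dimension $\kappa-1<h-1$, because $dF_v(e_1v)=rF(v)\neq0$. Hence there is an index $i$ such that
$$\xi_iv\in\Span{\xi_2v,\dots,\xi_{i-1}v}\qquad\text{for general }v.$$
The left hand side depends only on $e_iv$, while the right hand side does not depend on $e_iv$. Therefore $\xi_iL\subset\Span{\xi_2v,\dots,\xi_{i-1}v}\subset\ker dF_v$ for general $v$. This means that $\xi_iL\subset L_0$, a contradiction.
\end{proof}

Commuting projectors lead to the following problem on finite sets.

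\begin{lem}\label{lem:partitions}
Let a group act on a finite set $\Xi$, preserving a family $\Omega$ of at least two partitions of $\Xi$, each made of $h\geq 2$ blocks of size $c$. Assume that:
\begin{itemize}
\item[a)] no non empty proper subset of $\Xi$ is a union of blocks for two different members of $\Omega$,
\item[b)] the stabilizer of each member of $\Omega$ induces the full symmetric group on its blocks.
\end{itemize}
Then $c\geq\max\{2,h-2\}$ and $(h,c)\neq(4,2)$.
\end{lem}
\begin{proof}
We may assume that the action is faithful. By a) two different partitions have no common block, so $c\geq2$. For $\cP=\{B_1,\dots,B_h\}\in\Omega$ let $G$ be its stabilizer. For a set $I$ of indices let $G_I\subset G$ be the subgroup that preserves each $B_i$, $i\in I$, and let $H_I\subset G_I$ be the normal subgroup that fixes these blocks pointwise.

\begin{claim}\label{cl:trans}
If $c\leq h-3$ and $1\leq|I|\leq\max\{2,c-1\}$, then $H_I$ is transitive on the set $J$ of the remaining blocks of $\cP$.
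\end{claim}
\begin{proof}
If $c=2$, then $H_I$ contains the squares of the elements of $G_I$. So it induces at least the alternating group $\Alt(J)$, and $|J|\geq3$.

Let $c\geq3$, so that $h\geq6$ and $|J|\geq4$. The group $H_{\{i\}}$ induces a normal subgroup of the symmetric group on $h-1$ blocks, of index at most $c!<(h-1)!$. This subgroup contains the alternating group. We prove by induction on $|I|$ that $H_I$ induces at least the commutator subgroup of $\Alt(J)$. The latter is $\Alt(J)$ for $|J|\geq5$ and the Klein group for $|J|=4$, so it is transitive. Write $I=I'\sqcup\{i\}$. By induction both $H_{I'}\cap G_I$ and $H_{\{i\}}\cap G_I$ induce at least $\Alt(J)$. They are normal in $G_I$, so their commutator lies in their intersection $H_I$.
\end{proof}

Suppose that $c\leq h-3$. Among all blocks of all partitions choose $B\neq B'$ with $|B'\setminus B|$ minimal. Then $B$ and $B'$ meet, so they belong to different partitions $\cP$ and $\cQ$. Let $I$ be the set of indices of the blocks of $\cP$ that meet $B'$. We have $2\leq|I|\leq c$, and we may assume that $B=B_1$ and $2\in I$. By Claim~\ref{cl:trans} some $g\in H_{I\setminus\{2\}}$ sends $B_2$ to a block disjoint from $B'$. Then $|gB'\setminus B'|=|B'\cap B_2|>0$. Minimality gives $|B'\cap B_2|\geq|B'\setminus B_1|$, that is $B'\subset B_1\cup B_2$.

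The group $H_{\{1,2\}}$ fixes $B'$, so it preserves $\cQ$. By a) some block $B''$ of $\cQ$ meets both $B_1\cup B_2$ and its complement. It contains a fixed point of $H_{\{1,2\}}$, hence it is stable under this group. By Claim~\ref{cl:trans} it meets each of $B_3,\dots,B_h$, and $c\geq h-1$. This contradiction proves that $c\geq h-2$.

Finally suppose that $(h,c)=(4,2)$. The partitions are disjoint perfect matchings of eight points, so $|\Omega|\leq7$. By a) any two of them form an octagon. Each $\cQ\neq\cP$ arranges the four blocks of $\cP$ in an unoriented cycle, and $G$ is transitive on the three possible cycles. Hence $|\Omega|$ is $4$ or $7$. The stabilizer $G_\cQ$ of $\cQ$ in $G$ has order at least $24/(|\Omega|-1)$. It is contained in the dihedral group of order $8$ of the symmetries of the octagon $\cP\cup\cQ$ that preserve both matchings.

If $|\Omega|=4$, then $|G_\cQ|=8$ and $G$ is the symmetric group on the blocks of $\cP$. Its normal Klein subgroup contains the two reflections that reverse blocks of $\cQ$. An orbit of this subgroup is then a union of blocks of $\cQ$, for each of the three $\cQ\neq\cP$. This contradicts a).

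If $|\Omega|=7$, then every pair of points is a block. Moreover $|G_\cQ|\geq4$, so $G_\cQ$ contains the half turn $\theta$ of the octagon. A matching $\cR$ containing an orbit of $\theta$ is different from $\cP$ and is preserved by $\theta$. Then $\theta$ acts on $\cP\cup\cR$ as a reflection, and $\cR$ contains exactly two of the four orbits. So there are two such matchings $\cR,\cR'$, and $\theta$ reverses four edges of the octagon $\cR\cup\cR'$. This is impossible.
\end{proof}

\begin{pro}\label{pro:share}
Assume that $h>n$ or $\kappa\leq\max\{1,h-3\}$. If $X$ is not $h$-identifiable, then $p$ has two distinct decompositions with a common summand.
\end{pro}
\begin{proof}
Assume first that $r=1$, and let $\{x_i\}$, $\{y_j\}$ be distinct decompositions. The polynomial $F$ is linear in $K_{x_1}$ and $x_1=\sum_je_1y_j$. So for some $j$ it does not vanish at
$$e_1y_j+x_2+\dots+x_h=y_j+\sum_{i\geq2}(x_i-e_iy_j).$$
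By Lemma~\ref{lem:exchange}~ii), $\{y_j,x_2,\dots,x_h\}$ is a decomposition, that is $y_j=x_1$.

Let $r\geq2$, and suppose that distinct decompositions have no common summand.

\begin{claim}\label{cl:R}
Let $R$ be either $L/L_0$ or $M/L$, and assume that the projectors $e_x$ commute on $R$. Then $\dim R\geq hc$ for some $c\geq\max\{2,h-2\}$ with $(h,c)\neq(4,2)$. Moreover, for any two distinct decompositions $\{x_i\}$ and $\{y_j\}$, each $e_iR$ meets non trivially at least two of the spaces $f_jR$.
\end{claim}
\begin{proof}
Let $\Xi$ be the set of non zero joint eigenspaces of the $e_x$ on $R$, and let $B_x\subset\Xi$ consist of those contained in $e_xR$. Every decomposition $\{x_i\}$ gives a partition $\{B_{x_i}\}$ of $\Xi$. Monodromy acts on $\Xi$. It shows that all the $B_x$ have the same size $c$, and that condition b) of Lemma~\ref{lem:partitions} holds.

Conversely, let $z_1,\dots,z_h$ be summands whose blocks form a partition of $\Xi$. Then $\sum e_{z_i}$ is the identity of $R$. According to the choice of $R$, either $\sum z_i\equiv p$ modulo $L_0$ or $\rho(\sum z_i)$ is the identity. In both cases $F(\sum z_i)=1$, and $\{z_i\}$ is a decomposition by Lemma~\ref{lem:exchange}~ii).

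Suppose that a non empty proper subset of $\Xi$ is a union of blocks for two distinct decompositions. Take the blocks of the first inside this subset and those of the second outside. We get a decomposition that shares a summand with each of the two, hence coincides with both, which is absurd. So distinct decompositions give distinct partitions, and a) holds. In particular every block meets at least two blocks of any other partition. We conclude by Lemma~\ref{lem:partitions}.
\end{proof}

Under either hypothesis $\kappa<h$. By Lemma~\ref{lem:commute} we may apply Claim~\ref{cl:R} to $L/L_0$, and we get
$$h\kappa\geq\dim L/L_0\geq h\max\{2,h-2\}.$$
This excludes $\kappa\leq\max\{1,h-3\}$. If $h>n$, then $\kappa=n+1-r\leq h-2$, and the only case left is
$$r=2,\qquad L_0=0,\qquad h\geq4.$$

In this case let $\Lambda_x\subset(M/L)^*$ be the annihilator of $\ker\rho(x)$. It has dimension $2$. For every decomposition we have $(M/L)^*=\bigoplus\Lambda_{x_i}$, and the projectors of this sum are the transposes of the $\rho(x_i)$. By Lemma~\ref{lem:exchange}~i), if $K_x\cap K_y\neq0$ then $\Lambda_x\cap\Lambda_y\neq0$. Given distinct decompositions, each $K_{x_i}$ meets two of the $K_{y_j}$, by Claim~\ref{cl:R}. Hence $\Lambda_{x_i}=\bigoplus_j\Lambda_{x_i}\cap\Lambda_{y_j}$, and the projectors commute on $M/L$. Now Claim~\ref{cl:R} applies to $M/L$, which has dimension $2h$. It gives $c=2$ and $h\leq3$, a contradiction.
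\end{proof}

It remains to recognize a join from a common summand.

\begin{pro}\label{pro:join}
If $p$ has two distinct decompositions with a common summand, then $X$ is a join.
\end{pro}
\begin{proof}
If $z$ is the common summand, the points $q-z(q)$ fill an open subset of $S_{h-1}$ and have at least two decompositions. So $X$ is not $(h-1)$-identifiable. In the rest of the proof we use Notation~\ref{not:U} for $S_{h-1}$. Thus $p$ is now a general point of $S_{h-1}$, $M$ is its tangent space, and $\{x_i\}$, $\{y_j\}$ are two distinct decompositions of $p$. Set $M_{ij}=T_{x_i}\cap T_{y_j}$.

\begin{claim}\label{cl:grid}
We have $M=\bigoplus_{i,j}M_{ij}$.
\end{claim}
\begin{proof}
On the smooth germ of $\hX\times S_{h-1}\times\hX$ at $(x_i,p,y_j)$ consider the involutions
$$\sigma(a,q,b)=(x_i(q),\,q-x_i(q)+a,\,b),\qquad \sigma'(a,q,b)=(a,\,q-y_j(q)+b,\,y_j(q)).$$
They fix the base point and preserve the sum map to $S_{h+1}$, which is generically finite, say of degree $D$. Two of the germs $(\sigma\sigma')^k$, $0\leq k\leq D$, agree at each general point, so two of them agree identically. Hence $d\sigma$ and $d\sigma'$ generate a finite group.

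For an invariant Hermitian product, $\Pi=(1-d\sigma)/2$ and $\Pi'=(1-d\sigma')/2$ are orthogonal projectors. The image of $\Pi$ consists of the vectors $\hat w=(w,-w,0)$ with $w\in T_{x_i}$. Setting $C_j=e_if_j|_{T_{x_i}}$, a direct computation gives
$$\Pi'\hat w=\tfrac12(0,-f_jw,f_jw),\qquad \Pi\Pi'\hat w=\tfrac14\widehat{C_jw}.$$
The operator $\Pi\Pi'\Pi$ is Hermitian and has the same kernel as $\Pi'\Pi$. Therefore $C_j$ is diagonalizable, and
\begin{equation}\label{eq:ker}
C_jw=0\ \Longrightarrow\ f_jw=0 .
\end{equation}
With $g=d\sigma\,d\sigma'$ we have $4\Pi\Pi'=2+g+g^{-1}$ on the image of $\Pi$. So every eigenvalue of $C_j$ has the form $2+\zeta+\zeta^{-1}$, with $\zeta$ a root of unity.

A non zero number of this form is an algebraic integer whose conjugates are all positive. Their product is at least $1$, hence so is their average. The average of the conjugates is a $\mathbb{Q}$-linear function on $\overline{\mathbb{Q}}$. Applying it to the trace of $\sum_jC_j=\mathrm{id}_{T_{x_i}}$ we find
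$$n+1\geq\sum_j\rk C_j.$$
It follows that $T_{x_i}=\bigoplus_j\im C_j$, and that the $C_j$ are the projectors of this sum. If $w\in\im C_j$, then (\ref{eq:ker}) gives $f_lw=0$ for all $l\neq j$, that is $w\in T_{y_j}$. Hence $T_{x_i}=\bigoplus_jM_{ij}$.
\end{proof}

In particular $e_i$ and $f_j$ commute. We regard $T_{x_i}$, $T_{y_j}$ and $M_{ij}$ as distributions near $p$. The $T_{x_i}$ are tangent to the factors of a local product structure, and the subspace $T_{x_i}\subset V$ is constant along $T_{x_k}$ for $k\neq i$. The same holds for the $T_{y_j}$. So each $M_{ij}$ is integrable. For sections $w$ of $M_{ij}$ and $u$ of $M_{kl}$ we have
\begin{equation}\label{eq:parallel}
\partial_uw\in M_{ij}\qquad\text{if }(k,l)\neq(i,j).
\end{equation}
Indeed, by symmetry we may assume $k\neq i$, so that $\partial_uw\in T_{x_i}$ and $\partial_wu\in T_{x_k}$. If $l\neq j$, then also $\partial_uw\in T_{y_j}$. If $l=j$, then $[u,w]=\partial_uw-\partial_wu$ lies in $T_{y_j}$, and so does $\partial_uw=e_i[u,w]$.

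The two decompositions of $p$ are distinct, so they give distinct splittings of $M$. Hence we may choose $i,j$ with $0\neq M_{ij}\neq T_{x_i}$. Set $A=M_{ij}$ and let $B$ be the sum of the other $M_{kl}$. By (\ref{eq:parallel}) both $A$ and $B$ are integrable, and each is constant along the other. Write the Euler vector field as $q=a(q)+b(q)$, with $a\in A$ and $b\in B$.

Let $u$ be a section of $B$. Since $B$ is invariant under scaling and integrable, $[a,u]=[q,u]-[b,u]$ lies in $B$. Then $\partial_ua=\partial_au-[a,u]$ lies in $B$. It also lies in $A$, so $\partial_ua=0$. In the same way $b$ is constant along $A$. Therefore $da=e_if_j$.

The germs $a$ and $x_i-a$ are algebraic and homogeneous, of ranks $\dim A$ and $n+1-\dim A$. The Zariski closures of their images are irreducible cones $\widehat Y$ and $\widehat Z$ of these dimensions, both between $1$ and $n$. The closure of $\widehat Y+\widehat Z$ is irreducible, contains $\hX$, and has dimension at most $n+1$. So it is equal to $\hX$.
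\end{proof}

We can now conclude.

\begin{thm}\label{thm:main}
Let $X\subset\p^N$ be an irreducible variety of dimension $n\geq 1$, and let $h\geq2$. Assume that:
\begin{itemize}
\item[a)] $\pi^X_{h+1}$ is generically finite,
\item[b)] either $h>n$ or $\kappa\leq\max\{1,h-3\}$.
\end{itemize}
Then $X$ is $h$-identifiable if and only if it is not a join.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:join} with Propositions~\ref{pro:share} and~\ref{pro:join}.
\end{proof}

\begin{cor}\label{cor:main}
Assume that $\pi^X_k$ is generically finite, with $k\geq3$, and that $X$ is not a join, for instance that it is smooth or has non degenerate Gauss map. Let $\ell$ be the largest dimension of a linear space contained in $X$ and passing through a general point. If
$$k\geq\dim X+2,\qquad\text{or}\qquad k\geq\ell+5,\qquad\text{or}\qquad\ell=0,$$
then $X$ is $(k-1)$-identifiable.
\end{cor}
\begin{proof}
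The variety $X$ is not linear, and a smooth non linear variety has finite Gauss map, \cite[Chapter I]{Za}. So by Lemma~\ref{lem:join} the two sample cases are not joins. Proposition~\ref{pro:linear} gives $\kappa\leq\ell+1$, and we apply Theorem~\ref{thm:main} with $h=k-1$.
\end{proof}

\section{Two counterexamples}\label{sec:examples}
We first show that assumption b) of Theorem~\ref{thm:main} cannot be omitted. The variety below behaves like a join for any two general points, but the way one point splits depends on the other.

\begin{thm}\label{thm:counter}
For every $n\geq7$ there is an irreducible and non degenerate variety $X\subset\p^{4n-5}$ of dimension $n$ such that:
\begin{itemize}
\item[i)] $\pi^X_3$ is generically finite,
\item[ii)] $X$ is not $2$-identifiable,
\item[iii)] the Gauss map of $X$ is generically finite, so that $X$ is not a join.
\end{itemize}
\end{thm}
\begin{proof}
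Endow $A=\C^4$ with the symmetric form $z\cdot z'=z_0z_3'+z_3z_0'-z_1z_2'-z_2z_1'$. For $t\in\C$ and $\beta\in\C^*$ set
$$a=(1,t,t^2,t^3),\quad b^+=(0,1,0,t^2),\quad b^-=(0,0,1,t),\quad b=\beta b^++\beta^{-1}b^-.$$
The vectors $a,b^+,b^-$ are isotropic, they form a basis of $a^\perp$, and $b^+\cdot b^-=-1$. Hence the vectors of $a^\perp$ of square $-2$ are exactly the vectors $b$, up to adding multiples of $a$. Note also that $a(t_1)\cdot a(t_2)=(t_1-t_2)^2(t_1+t_2)$.

Let $W=\C^{n-4}$, $w(s)=(1,s,\dots,s^{n-5})$ and $\nu(t)=(1,t,\dots,t^5)$. In the space $V=(A\otimes W)\oplus\C^6\oplus\C^6$, of dimension $4n-4$, let $\hX$ be the closure of the image of
$$\phi(t,s,\beta,\lambda,\mu,u)=\big(a(t)\otimes u+\mu\,b(t,\beta)\otimes w(s),\ \lambda\nu(t),\ \mu\nu(s)\big),\qquad u\in W.$$
There are $n+1$ parameters, and $\phi$ is linear in $(\lambda,\mu,u)$. So $\hX$ is an irreducible cone, and it spans $V$. Adding a multiple of $a$ to $b$ amounts to changing $u$. Thus the formula gives a point of $\hX$ for every $b\in a(t)^\perp$ with $b\cdot b=-2$.

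i) We show that the sum of three general values of $\phi$ determines the parameters up to finitely many choices. This also proves that $\dim X=n$. Any six distinct vectors $\nu(t)$ are independent. So the last two components determine the pairs $(t_i,\lambda_i)$ and the pairs $(s_i,\mu_i)$, up to order. Let $z\neq0$ be orthogonal to the three independent vectors $a_i=a(t_i)$. Contracting the first component with $z$ we get $\sum\mu_i(z\cdot b_i)w(s_i)$. As $\dim W\geq3$, this determines the numbers
$$z\cdot b_i=\beta_i\,(z\cdot b_i^+)+\beta_i^{-1}(z\cdot b_i^-).$$
If both coefficients were zero, $z$ would be proportional to $a_i$, against $a_i\cdot a_j\neq0$ for $j\neq i$. So each $\beta_i$ has at most two possible values. Then $\sum a_i\otimes u_i$ determines the $u_i$.

ii) Let $x_1,x_2\in\hX$ be general. Since $a_1\cdot a_2\neq0$, after adding a multiple of $a_i$ to $b_i$ and changing $u_i$, we may assume that $b_1$ and $b_2$ are orthogonal to both $a_1$ and $a_2$. Write $x_i=\xi_i+\eta_i$, with
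$$\xi_i=\big(a_i\otimes u_i,\ \lambda_i\nu(t_i),\ 0\big),\qquad \eta_i=\big(\mu_ib_i\otimes w(s_i),\ 0,\ \mu_i\nu(s_i)\big).$$
Then $\xi_1+\eta_2$ and $\xi_2+\eta_1$ lie on $\hX$ and have sum $x_1+x_2$. Their last two components show that they differ from $x_1$ and $x_2$.

iii) The tangent space $T$ at a general point is spanned by the partial derivatives of $\phi$. Its projections to the two copies of $\C^6$ are $\Span{\nu(t),\nu'(t)}$ and $\Span{\nu(s),\nu'(s)}$, and they determine $t$ and $s$. The derivatives in $\lambda,t,\mu,s$ have independent images in $\C^6\oplus\C^6$. Therefore
$$T\cap(A\otimes W)=a\otimes W+\C\,(\partial_\beta b\otimes w),\qquad\partial_\beta b=b^+-\beta^{-2}b^-,$$
and $T$ determines $\beta$ up to sign. Modulo this intersection, the only vector of $T$ with last components $(\nu'(t),0)$ is $\lambda^{-1}\partial_t\phi$. Its first component is
$$a'\otimes\frac u\lambda+\frac\mu\lambda\,\partial_tb\otimes w,\qquad a'=b^++2tb^-,\quad\partial_tb=(0,0,0,2\beta t+\beta^{-1}).$$
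When $2\beta^2t+1\neq0$ the vectors $a,\partial_\beta b,a',\partial_tb$ are a basis of $A$. Hence $T$ and $\beta$ determine $u/\lambda$ and $\mu/\lambda$, and with them the point of $X$.
\end{proof}

These varieties satisfy all the hypotheses of \cite[Theorem 1.5]{MM} with $h=2$, and not its conclusion. The second example shows that Theorem~\ref{thm:main} cannot be proved by excluding tangential weak defectiveness.

\begin{es}\label{es:scroll}
For every $h\geq4$ there is a smooth $h$-twd threefold with $\pi^X_{h+1}$ generically finite.

Let $V_0$ have basis $\epsilon_0,\dots,\epsilon_h$, let $d=3h+2$, and set
$$\eta(t)=\sum t^i\epsilon_i,\qquad\psi(t)=t^{d-1}\epsilon_2+t\epsilon_3,\qquad\nu(t)=(1,t,\dots,t^d).$$
Let $X\subset\p(V_0\oplus\C^{d+1})$ be the scroll swept out by the planes $\p(E_t)$, where
$$E_t=\Span{(\eta,0),\ (\psi,\nu),\ (0,\nu')}.$$
Near $t=\infty$ put $\tau=1/t$, $\tilde\eta=\tau^h\eta$, $\tilde\psi=\tau^{d-1}\psi$ and $\tilde\nu=\tau^d\nu$. There a frame of $E$ is $(\tilde\eta,0)$, $(\tau\tilde\psi,\tilde\nu)$, $(d\cdot\tilde\psi,\partial_\tau\tilde\nu)$.

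For all $t\in\p^1$, the plane $\p(E_t)$ meets $\p(V_0)$ in the point $t$ of a rational normal curve, and it projects onto the tangent line at $t$ of another one. So the planes are pairwise disjoint. Modulo $E_t$ the derivatives of the frame are $(\eta',0)$, $(\psi',0)$, $(0,\nu'')$. They are independent, because $\psi'$ never vanishes and has no component along $\epsilon_0,\epsilon_1$. At $\tau=0$ they are $(\epsilon_{h-1},0)$, $((1-d)\epsilon_2,0)$, $(0,\partial^2_\tau\tilde\nu)$, and they are again independent modulo $E_\infty$. Hence $\p(E)$ is embedded and $X$ is smooth.

At a general $x\in E_t$ the space $T_x$ meets $V_0$ in $\Span{\eta(t)}$ and projects onto $\Span{\nu,\nu',\nu''}$. Since $\dim V_0=h+1$ and $d+1=3(h+1)$, the tangent spaces at $h+1$ general points are independent.

The span $M$ of the tangent spaces at $h$ general points $x_i\in E_{t_i}$ contains the hyperplane $H=\Span{\eta(t_1),\dots,\eta(t_h)}$ of $V_0$. Choose $(\alpha,\beta)\neq(0,0)$ with $\alpha\eta'(t_1)+\beta\psi'(t_1)\in H$, and set $v=\alpha(\eta,0)+\beta(\psi,\nu)$. Then $v'(t_1)\in H+E_{t_1}\subset M$. Therefore $M$ is tangent to $X$ along the line $\p\Span{x_1,v(t_1)}$, and $X$ is $h$-twd.

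In view of Remark~\ref{rmk:contact}, this contradicts \cite[Lemma 17]{CM}, applied to the least $j$ such that $X$ is $j$-twd. For $h\geq6$ it also contradicts the assertion on $(k-1)$-twd in \cite[Corollary 22]{CM}.
\end{es}

\begin{rmk}\label{rmk:open}
Our counterexamples to identifiability have $h=2$. We do not know whether Theorem~\ref{thm:main} holds without assumption b) for all $h\geq3$, or for all smooth varieties. By Corollary~\ref{cor:main}, an exception must have dimension at least $h$ and be covered by linear spaces of dimension $\max\{1,h-3\}$.
\end{rmk}

\section{Application to tensor spaces}\label{sec:application}
The linear spaces on the classical varieties of tensors are well known, and this makes Proposition~\ref{pro:linear} effective. For Segre--Veronese varieties no bound on $h$ is needed. The next statement is a special case of the one asserted in \cite[Theorem 1.5]{MM}, and after Theorem~\ref{thm:counter} it requires a new proof. The use of monodromy on the factors comes from \cite{BBC}.

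\begin{thm}\label{thm:SV}
Let $X$ be a Segre--Veronese variety and $h\geq 2$. If $\pi^X_{h+1}$ is generically finite, then $X$ is $h$-identifiable.
\end{thm}
\begin{proof}
The variety $X$ is smooth and not linear, so it is not a join. By Theorem~\ref{thm:main} we may assume that $\kappa\geq2$. A positive dimensional linear space of $X$ moves in a single factor $\p(W)$, embedded in degree one. By monodromy this factor is the same for all the spaces $\p(K_x)$. Write $X=\p(W)\times Y$, and let $x_i=w_i\otimes\eta_i$ be a decomposition of a general $p\in S_h$. Then $K_{x_i}\subset W\otimes\eta_i\subset T_{x_i}$. In particular the $\eta_i$ are independent, and
$$L\subset W\otimes\Span{\eta_1,\dots,\eta_h}\subset M.$$

The tangent space at a further general point $w_0\otimes\eta_0$ contains $w_0\otimes T_{\eta_0}\widehat Y$ and meets $M$ trivially. Hence $T_{\eta_0}\widehat Y\cap\Span{\eta_1,\dots,\eta_h}=0$, and $h\leq\codim Y$. In this range the span of $h$ general points of $Y$ contains no other point of $Y$, by the Trisecant Lemma, \cite[Proposition 2.6]{CC02}.

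Let $\{y_j\}$ be any decomposition of $p$. Each $y_j$ lies in $L$, hence in some $W\otimes\eta_i$. Two of them cannot lie in the same one, since their tangent spaces are independent. After reordering $y_i\in T_{x_i}$, and so $y_i=e_ip=x_i$.
\end{proof}

For Grassmannians the bound on $h$ is much smaller than the dimension $(k+1)(m-k)$.

\begin{cor}
Let $X=\mathbb{G}(k,m)$ be the Grassmannian of $k$-planes in $\p^m$, with $2k+1\leq m$, in its Pl\"ucker embedding. If $\pi^X_{h+1}$ is generically finite and $h\geq m-k+4$, then $X$ is $h$-identifiable.
\end{cor}
\begin{proof}
Every linear space contained in $X$ has dimension at most $\max\{k+1,m-k\}=m-k$, so Corollary~\ref{cor:main} applies.
\end{proof}

\end{document}
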